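# Adaptive Near-Neighbor Search Without a Sparsity Assumption

Claude

*Autonomous unpublished manuscript*

## Abstract

Feng, Feng, Li, Song, Woodruff and Zhang make a randomized search structure robust to $T$ adaptive queries using $\tilde O(s\sqrt T)$ copies and $\tilde O(s)$ calls per query. They assume that each query has at most $s$ valid answers.

We remove this assumption for $c$-approximate near-neighbor search in Euclidean space, for every constant $c\ge20$. Our structure uses $\tilde O(\sqrt T\,n^{1+\rho_s+o(1)})$ words and answers a query in time $\tilde O(d+n^{\rho_q+o(1)})$, whenever $\rho_s+\rho_q\ge400/c^2$. It does not store the dataset. The best previous assumption-free exponent with $\sqrt T$ overhead was $\Theta(\log\log c/\log c)$.

For general search problems we improve the reduction to $\tilde O(\sqrt{sT})$ copies and $\tilde O(1)$ calls. We also prove that every black-box reduction needs $\Omega(\min\{\sqrt{sT},T\})$ copies.

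## 1. Introduction

In the $(c,r)$-approximate near-neighbor problem (ANN), we preprocess a set $U$ of $n$ points. A query $q$ is answered by the index of a point within distance $cr$ of $q$, or by $\perp$. The answer $\perp$ is allowed only if no point is within distance $r$.

An *adaptive adversary* chooses $T$ queries, each after seeing the earlier answers. A structure is *$(T,\delta)$-robust* if, for every dataset and every computationally unbounded adaptive adversary, all answers are correct with probability at least $1-\delta$.

We work in the real RAM. The approximation factor $c$ is a constant, and $\tilde O$ hides powers of $\log(ndT/\delta)$. Every $o(1)$ tends to $0$ as $n\to\infty$, at a rate that depends only on $c$.

### 1.1 Previous results

For numerical estimation, $\tilde O(\sqrt T)$ copies of a non-adaptive ("oblivious") structure suffice for robustness [HKM+, BKM+]. Feng et al. [FFL+] extended this to search, in the following setting.

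**The search setting.** Each query $v$ has a set $f_v\subseteq U$ of valid answers, and some queries are designated *yes-instances*. An oblivious structure $\mathcal A$ with random seed $\omega$ always returns $\mathcal A_\omega(v)\in f_v\cup\{\perp\}$. For each fixed yes-instance, $\Pr_\omega[\mathcal A_\omega(v)=\perp]\le1/10$. (If $\mathcal A$ returns several valid answers, keep the first.)

The main theorem of [FFL+] assumes that $|f_v|\le s$ for all queries and that membership in $f_v$ can be tested. It gives a robust structure with $\tilde O(s\sqrt T)$ copies of $\mathcal A$ and $\tilde O(s)$ calls per query. For ANN, $s$ can be as large as $n$.

Andoni, Haris, Kelman and Onak [AHKO] gave ANN structures with $\sqrt T$ overhead and no assumption. Let $\rho=\rho(c)$ be the oblivious exponent of locality-sensitive hashing (LSH). It is $\Theta(1/c^2)$ in Euclidean space and $\Theta(1/c)$ in Hamming space. One of their structures has query exponent $1/(2-\rho)$. The other has exponent
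$$\beta=\min_{k\in\mathbb N}\max\{\rho(c^{1/k}),1/k\}=\Theta(\log\log c/\log c).$$

A different approach uses $\tilde O(d)$ copies and a union bound over all queries [CN].

The table lists the bounds for $\ell_2^d$, without subpolynomial factors. The first two rows can also use any other point of the oblivious time–space tradeoff of [ALRW].

| Source | Assumption on each query | Total space | Query time |
|---|---|---|---|
| Fresh copy per query | none | $Tn^{1+\rho}$ | $d+n^\rho$ |
| [CN] | none | $dn^{1+\rho}$ | $d+n^\rho$ |
| [FFL+] | at most $s$ points within $cr$ | $s\sqrt T\,n^{1+\rho}+nd$ | $sdn^\rho$ |
| [AHKO] | counts within $cr$ and $r$ have ratio at most $\Delta$ | $n^{1+\rho}+nd$ | $d(n^\rho+\Delta)$ |
| [AHKO] | none | $\sqrt T\,n^{1+\beta}+nd$ | $dn^\beta$ |
| **Theorem 1**, $\rho_q=0$ | none | $\sqrt T\,n^{1+O(\rho)}$ | $d$ |
| **Theorem 1**, $\rho_s=0$ | none | $\sqrt T\,n$ | $d+n^{O(\rho)}$ |

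### 1.2 New results

**Theorem 1.** *Let $c\ge20$, and let $\rho_s,\rho_q\ge0$ satisfy $\rho_s+\rho_q\ge400/c^2$. There is a $(T,\delta)$-robust structure for $(c,r)$-ANN in $\ell_2^d$ with*

- *total space $\tilde O(\sqrt T\,n^{1+\rho_s+o(1)})$,*
- *preprocessing time $\tilde O\big(\sqrt T\,(n^{1+\rho_s+o(1)}+nd)\big)$,*
- *worst-case query time $\tilde O(d+n^{\rho_q+o(1)})$.*

*No assumption is made on the dataset or on the queries.*

This lowers the assumption-free exponent from $\Theta(\log\log c/\log c)$ to $O(1/c^2)$, and it removes the term $nd$ from the space. For list-of-points structures, the order $1/c^2$ is necessary even for a single query [ALRW].

Hamming space is a subset of $\ell_2^d$ with squared distances, so Theorem 1 applies there with $400/c$, for $c\ge400$. The proof also covers other spaces with an LSH family.

**Corollary 2.** *Suppose that a metric space has a hash family under which pairs within distance $r$ collide with probability at least $p_1$, and pairs beyond distance $cr$ collide with probability at most $p_2$. Suppose that $p_2<p_1<1$ are constants with $\rho_0:=(1-p_1)/(1-p_2)\le1/400$, and that a hash value is one word, computed in time $O(d)$. Then the bounds of Theorem 1 hold whenever $\rho_s+\rho_q\ge400\rho_0$, apart from the cost of sampling and storing $\tilde O(T)$ hash functions.*

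If $p_2\ge1/2$, then $\rho_0$ is at most $1.4$ times the usual exponent $\ln(1/p_1)/\ln(1/p_2)$.

For general search problems the dependence on $s$ cannot be removed. We determine it up to logarithmic factors.

**Theorem 3.** *In the search setting, suppose that $|f_v|\le s$ for all queries. There is a $(T,\delta)$-robust structure that uses $O\big(\sqrt{sT\log(2T)}\,\log(2/\delta)\big)$ copies of $\mathcal A$ and makes $O(\log(2T)\log(2/\delta))$ calls per query. It needs no membership test.*

Compared with [FFL+], this saves a factor of about $\sqrt s$ in space and preprocessing time, and a factor of about $s$ in query time.

A *black-box reduction with $k$ copies* draws $k$ independent seeds. In each round it learns the $k$ outputs of $\mathcal A$ on the query, and nothing else about the query. It returns one of these outputs or $\perp$. It may be randomized, stateful and computationally unbounded.

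**Theorem 4.** *Let $s\ge4$. Suppose that a black-box reduction with $k$ copies is $(T,1/3)$-robust for every instance of the search setting with $|f_v|\le s$. Then $k\ge\frac1{440}\min\{\sqrt{sT},T\}$.*

**Scope.** We have not optimized the constant $400$, which is much larger than the oblivious constant. So Theorem 1 improves on the exponent of [AHKO] only for sufficiently large $c$. It improves on the space of [CN] when $d\gg\sqrt T$, which is the regime that motivates both [FFL+] and [AHKO]. We treat static datasets, and our lower bound concerns only black-box reductions.

**Credit.** The main new construction is that of Section 3. Theorems 3 and 4 bring known methods to robust search, and we give short self-contained proofs of both.

- Theorem 3 rests on Blanc's discovery that subsampling alone supports $T$ adaptive queries with range size $s$ on about $\sqrt{sT}$ samples [Bla]. Our proof uses leave-one-out stability [FS] and a direct-product argument [Sha, Bla].
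- Theorem 4 uses interactive fingerprinting [Tar, SU] with Dirichlet biases [SKC]. The analogous tradeoff for traitor tracing is known, with an additional logarithmic factor [LOD].

### 1.3 Idea of Theorem 1

Hash the data into buckets, so that the buckets visited by a query contain only valid answers. Call a bucket large if it has more than $\sqrt T$ points.

If the query tends to visit a large bucket, then a random sample of $n/\sqrt T$ points contains an answer that hashing will find. We can afford a fresh hashed sample for each of the $T$ queries, so adaptivity does no harm in this case.

Otherwise the near neighbor lies in a small bucket. Inside a small bucket we can afford a much better approximation factor $a$, at cost $(\sqrt T)^{O(1/a^2)}$. The point found this way may reveal the hash functions, so we never release it. Instead we fix one low-dimensional embedding $\psi$ of the dataset, and we compute the coordinatewise median $z$ of the embedded answer. This takes only $\tilde O(1)$ numerical queries, so $\tilde O(\sqrt T)$ copies suffice. We never apply $\psi$ to a query, so the adversary gains nothing by learning $\psi$.

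It remains to turn $z$ into a data point. This is a low-dimensional ANN problem with approximation factor about $c/a$, and a union bound over all possible $z$ handles it. It needs only $\tilde O(1)$ copies, so it may use space $\sqrt T\,n$. This allows any $a$ with $n^{O(a^2/c^2)}\le\sqrt T$. For the largest such $a$, the cost $(\sqrt T)^{O(1/a^2)}$ inside the buckets is $n^{O(1/c^2)}$, whatever $T$ is.

## 2. Tools

We prove Theorem 1 and Corollary 2 together. Let $D$ be a pseudometric, scaled so that $r=1$. We may assume that $n$ is large, by duplicating points if necessary.

### 2.1 Sketches

A map $\phi$ into $\mathbb R^m$ *preserves* a pair $x,y$ if the following holds: whenever one of $D(x,y)$ and $\|\phi(x)-\phi(y)\|$ is at most $c$, the two differ by at most $0.01$. A *$\zeta$-sketch* is a random map with $m=O(\log(1/\zeta))$ that preserves each fixed pair with probability at least $1-\zeta$.

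**Euclidean space.** A scaled sign matrix with $O(\epsilon^{-2}\log(1/\zeta))$ rows and $O(\log(1/\zeta))$-wise independent entries preserves a fixed norm within a factor $1\pm\epsilon$, with probability at least $1-\zeta$ [CW, KMN]. Taking $\epsilon=1/(200c)$ gives a $\zeta$-sketch. For the values of $\zeta$ that we use, it takes $\tilde O(1)$ words and is evaluated in time $\tilde O(d)$.

**The setting of Corollary 2.** Put
$$D(x,y)=\sqrt{\Pr[h(x)\ne h(y)]/(1-p_1)}.$$
This is the square root of a pseudometric, so it is a pseudometric. Near pairs have $D\le1$, and far pairs have $D\ge\rho_0^{-1/2}$. We use $\rho_0^{-1/2}\ge20$ in the role of $c$.

Draw independent hash functions $h_j$ and independent sign functions $\chi_j$, each $\chi_j$ from a pairwise independent family. Set
$$\phi(x)_j=\chi_j(h_j(x))\big/\sqrt{2m(1-p_1)},\qquad j\in[m].$$
Then $\|\phi(x)-\phi(y)\|^2$ is an average of $m$ independent bounded variables with mean $D(x,y)^2$. By Hoeffding's inequality, $m=O(\log(1/\zeta))$ makes the error at most $10^{-4}$ with probability $1-\zeta$. The distances then differ by at most $0.01$, so $\phi$ is a $\zeta$-sketch.

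In both settings it suffices to build a structure with two properties. It only returns points $x$ with $D(q,x)<c$. It returns a point whenever some $x^*\in U$ has $D(q,x^*)\le1$.

### 2.2 Statistical queries

**Fact 5** ([Bla, Theorem 3]; see also [FRR]). *Draw $O\big(\sqrt{Q\log(Q/\zeta)\log(1/\zeta)}\big)$ independent samples from a distribution $\mu$. An analyst adaptively asks $Q$ predicates $f$. Answer each with its average over $O(\log(Q/\zeta))$ of the samples, chosen uniformly at random. With probability at least $1-\zeta$, every answer is within $0.01$ of $\Pr_{\omega\sim\mu}[f(\omega)=1]$.*

### 2.3 Oblivious filters

For $a>1$, define the decreasing function
$$u(a)=\frac{4a^2}{(a^2-1)^2}.$$
Filters with this exponent are known [ALRW, Chr]; see also [Kap]. We need worst-case size bounds, so we include a proof. It uses the ball coverings of [AI].

**Lemma 6.** *Let $R>0$, $a\in[2,c]$, $1\le M\le n$ and $\theta\in[0,1]$. There is a random pair of maps $\mathrm{Ins},\mathrm{Look}$ from $\mathbb R^m$ to finite sets of "cells", called an $(R,a,M,\theta)$-filter, with the following properties.*

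1. *Always, $|\mathrm{Ins}(x)|\le M^{\theta u(a)}n^{o(1)}$ and $|\mathrm{Look}(x)|\le M^{(1-\theta)u(a)}n^{o(1)}$. Each set can be listed in time $m$ times its size bound. A cell takes $n^{o(1)}$ words, and sampling and storing the filter costs $mn^{o(1)}$.*
2. *If $\|x-y\|\le R$, then $\mathrm{Ins}(x)$ meets $\mathrm{Look}(y)$ with probability $1-o(1)$.*
3. *If $\|x-y\|\ge aR$, then they meet with probability at most $1/(M\ln n)$.*

*Proof.* Scale so that $R=1$. Put
$$b=\lceil(\ln n)^{3/4}\rceil,\qquad\varepsilon=b^{-1/12},\qquad\eta=\varepsilon^2+\varepsilon^3,\qquad\Lambda=b^2(1+\eta)^{b/2}.$$
Let $V_b$ be the volume of the unit ball in $\mathbb R^b$, and let $J=\lceil b4^b/V_b\rceil$. Then $J=b^{O(b)}=n^{o(1)}$.

*One block.* Draw $G\in\mathbb R^{b\times m}$ with independent $N(0,\varepsilon^2/b)$ entries. Draw $J$ independent uniform shifts of the grid $4\mathbb Z^b$, and call their points *centers*. A ball of radius less than $2$ contains at most one center from each grid, and this center can be found by rounding. Define two sets.

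- $\mathrm{One}(x)$ consists of the center within distance $1$ of $Gx$ from the first grid that has one. It is empty if no grid has one.
- $\mathrm{All}(y)$ consists of all centers within distance $\sqrt{1+\eta}$ of $Gy$. If there are more than $\Lambda$ of them, we *truncate* it to the empty set.

Given $G$, the set $\mathrm{One}(x)$ is empty with probability $(1-V_b/4^b)^J\le e^{-b}$. If it is not empty, its center is $Gx+w$, where $w$ is uniform in the unit ball. Neither law depends on $G$. The expected size of $\mathrm{All}(y)$ before truncation is at most $2b(1+\eta)^{b/2}$, so truncation has probability at most $2/b$.

Let $\xi=G(x-y)$ and $\sigma=\varepsilon\|x-y\|$. Then $\xi\sim N(0,\sigma^2I/b)$ is independent of $w$. Before truncation, the center in $\mathrm{One}(x)$ belongs to $\mathrm{All}(y)$ exactly when
$$\|w+\xi\|^2\le1+\eta.\tag{1}$$

*Near pairs.* Let $\sigma\le\varepsilon$. Given $w$, the variable $2\langle w,\xi\rangle+\|\xi\|^2$ has mean $\sigma^2\le\varepsilon^2$. Its variance is at most $(4\sigma^2+2\sigma^4)/b\le6\varepsilon^2/b$. By Chebyshev's inequality, (1) fails with probability at most $6/(b\varepsilon^4)=6b^{-2/3}$. Hence $\mathrm{One}(x)$ meets $\mathrm{All}(y)$ with probability $1-O(b^{-2/3})$.

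*Far pairs.* Let $\sigma\ge a\varepsilon$. Put $\lambda=(a^2-1)/(2a^2)$, $g=\lambda\sigma^2$ and $\lambda'=\lambda/(1+g)\le1/2$. Gaussian integration gives
$$\mathbb E_\xi\,e^{-\lambda b\|w+\xi\|^2/2}=(1+g)^{-b/2}e^{-\lambda'b\|w\|^2/2}.$$
We have $\|w\|^2\ge1+\ln\|w\|^2$, and $\|w\|^b$ is uniform on $[0,1]$. Therefore
$$\mathbb E\,e^{-\lambda'b\|w\|^2/2}\le e^{-\lambda'b/2}\,\mathbb E\|w\|^{-\lambda'b}=\frac{e^{-\lambda'b/2}}{1-\lambda'}\le2e^{-\lambda'b/2}.$$
By Markov's inequality, (1) has probability at most $2e^{-bE/2}$, where
$$E=\ln(1+g)+\lambda'-\lambda(1+\eta)\ge(1-\lambda)\frac g{1+g}-\lambda\eta.$$
The right side increases with $g$, and $g\ge\lambda a^2\varepsilon^2$. Thus
$$E\ge\varepsilon^2\big(\lambda(1-\lambda)a^2-\lambda-o(1)\big)=\varepsilon^2\big(1/u(a)-o(1)\big).$$
So $\mathrm{One}(x)$ meets $\mathrm{All}(y)$ with probability at most some $p$ that does not depend on $x,y$ and satisfies $\ln(1/p)=(1-o(1))\,b\varepsilon^2/(2u(a))$.

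*Concatenation.* Let $K$ be the least integer with $p^K\le1/(M\ln n)$. Then $K=O(b^{4/3}/b^{5/6})=O(\sqrt b)$. Since $\ln\Lambda\le(1+o(1))\,b\varepsilon^2/2$, we have $\Lambda=n^{o(1)}$ and
$$\Lambda^K\le\Lambda\,(M\ln n)^{u(a)+o(1)}\le M^{u(a)}n^{o(1)}.$$

Take $K$ independent blocks. Let $\mathrm{Ins}(x)$ be the Cartesian product of the sets $\mathrm{All}(x)$ in the first $\lceil\theta K\rceil$ blocks and the sets $\mathrm{One}(x)$ in the others. Define $\mathrm{Look}$ in the same way, with $\mathrm{All}$ and $\mathrm{One}$ exchanged. This gives property 1.

The two products meet exactly when their factors meet in every block. For a near pair this fails with probability $O(Kb^{-2/3})=o(1)$. For a far pair it happens with probability at most $p^K$. ∎

**Tables.** An *$(R,a,M,\theta)$-table* for a set $X$ of at most $M$ vectors draws an $(R,a,M,\theta)$-filter. It stores $X$. For each cell in $\bigcup_{x\in X}\mathrm{Ins}(x)$, it also stores one point $x$ with that cell in $\mathrm{Ins}(x)$. On query $z$, it looks up the cells of $\mathrm{Look}(z)$ and returns the first stored point within distance $aR$ of $z$, if there is one. All dictionaries in this paper are sorted arrays, so their time bounds are worst-case.

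A table takes $|X|\,M^{\theta u(a)}mn^{o(1)}$ space and preprocessing time, and $M^{(1-\theta)u(a)}mn^{o(1)}$ query time. Properties 2 and 3 and a union bound give the following guarantee.

> **(T)** If a fixed $z$ has a point of $X$ within distance $R$, the table returns a point with probability $1-o(1)$. Every returned point is within distance $aR$ of $z$.

## 3. Proof of Theorem 1 and Corollary 2

### 3.1 Parameters

Put
$$\kappa=\rho_s+\rho_q,\qquad\theta=\rho_s/\kappa,\qquad N=\min\{\lceil\sqrt T\rceil,n\},\qquad a_0=\frac{c-1}{1.01}.$$
Write $N=n^\nu$, so that $\nu\in[0,1]$.

**Lemma 7.** *There are $a,\gamma\in[2,c]$ such that*

1. *$1.5(a+1)(\gamma+1)=c-2$;*
2. *$u(a_0)+\nu\,u(a)\le\kappa$;*
3. *$u(\gamma)=\nu$ or $u(\gamma)\le\kappa$.*

*Proof.* Let $t_0=1+\sqrt2$, so that $u(t_0)=1$. For $t\ge t_0$,
$$(t+1)^2u(t)=\Big(\frac{2t}{t-1}\Big)^2\le(t_0+1)^2<11.66.\tag{2}$$
Let $P=(c-2)/1.5\ge0.6c\ge12$, and let $\gamma_1=P/(t_0+1)-1\ge t_0$. By continuity, there is $\gamma\in[t_0,\gamma_1]$ with $u(\gamma)=\max\{\nu,u(\gamma_1)\}$. Put $a=P/(\gamma+1)-1\ge t_0$. This gives item 1.

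By (2),
$$u(a)u(\gamma)\le\frac{11.66^2}{P^2}\le\frac{378}{c^2},\qquad u(a_0)\le\frac{11.66\cdot1.01^2}{c^2}\le\frac{12}{c^2}.$$
Item 2 follows because $\nu\le u(\gamma)$. If $u(\gamma)\ne\nu$, then $\gamma=\gamma_1$ and $a=t_0$. In that case $u(\gamma)=u(a)u(\gamma)\le\kappa$, which gives item 3. ∎

### 3.2 Heavy and light queries

A *bucketing* consists of an $n^{-2}$-sketch $\phi$ and an independent $(1.01,a_0,n,\theta)$-filter. The *bucket* of a cell is the set of $x\in U$ for which $\mathrm{Ins}(\phi(x))$ contains the cell. A query $q$ *visits* the buckets of the cells in $\mathrm{Look}(\phi(q))$.

For a fixed $q$, the following hold together with probability $1-o(1)$.

- **(B1)** The sketch $\phi$ preserves all pairs $(q,x)$ with $x\in U$.
- **(B2)** Every point $x$ in a visited bucket has $D(q,x)\le c-0.99$.
- **(B3)** If $x^*\in U$ is a given point with $D(q,x^*)\le1$, then $x^*$ lies in a visited bucket.

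Indeed, (B1) fails with probability at most $1/n$. By property 3 of Lemma 6, with probability at least $1-1/\ln n$, all points in visited buckets have sketch distance less than $1.01a_0=c-1$ from $q$. Together with (B1), this gives (B2). Finally, (B1) and property 2 give (B3).

A bucket is *large* if it has more than $N$ points, and *small* otherwise. A query is *heavy* if it visits a large bucket with probability at least $0.01$ over a random bucketing. Otherwise it is *light*. This depends only on $q$ and $U$, and the algorithm never has to decide which case holds.

### 3.3 The data structure

The structure has three independent parts.

**Disposable copies.** A disposable copy draws a bucketing and, independently, $\lceil n/N\rceil$ uniform samples from $U$. For each cell whose bucket contains a sampled point, it stores the index of one such point. Only the sampled points have to be hashed. On query $q$, it returns the first index it finds in a cell of $\mathrm{Look}(\phi(q))$, if there is one.

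For each round $t\in[T]$ we build a separate batch of $B=\lceil200\ln(4T/\delta)\rceil$ disposable copies. If $N=n$, there are no heavy queries and we omit this part.

**Persistent copies.** A persistent copy draws a bucketing and stores $\phi(x)$ for all $x\in U$. For each nonempty small bucket, it builds an independent $(1.01,a,N,\theta)$-table on the sketches of the points in the bucket.

Let $\omega$ denote all the randomness of a persistent copy, and write $\phi_\omega$ for its sketch. Define $y_\omega(q)\in U$ as follows. Query the tables of the visited small buckets with $\phi_\omega(q)$, and take the first point returned. If no point is returned, take the first point of $U$.

We access the persistent copies only through the mechanism of Fact 5. We build enough of them for $\zeta=\delta/4$ and
$$Q=T\big(m\lceil\log_2n\rceil+B+1\big)$$
predicates, where $m$ is defined next. This is $\tilde O(\sqrt T)$ copies.

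**Decoder.** Draw one $\frac{\delta}{4n^2}$-sketch $\psi$, of dimension $m=O(\log(n/\delta))$, and store $\psi(U)$. For each $j\in[m]$, store the sorted set $Z_j=\{\psi(x)_j:x\in U\}$.

Put $R'=1.5(a+1)$. Build $\lceil m\log_2n+\log_2(4/\delta)\rceil$ independent $(R',\gamma,n,\theta')$-tables on $\psi(U)$. Here $\theta'=1$ if $u(\gamma)=\nu$, and $\theta'=\theta$ otherwise. To *decode* a vector $z$, query all these tables and take the first point returned.

**Answering query $q$ in round $t$.**

1. Query the disposable copies of batch $t$. Every point they return is a *candidate*.
2. For each $j\in[m]$, write $Z_j=\{v_1<\dots<v_h\}$ and
$$F(i)=\Pr_\omega[\psi(y_\omega(q))_j\le v_i],\qquad F(0)=0.$$
Start from the index interval $[0,h]$, noting that $F(h)=1$. Bisect it using statistical queries, keeping an estimate below $1/2$ at the left end and an estimate of at least $1/2$ at the right end. When the interval is $[i-1,i]$, set $z_j=v_i$.
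3. Decode $z=(z_1,\dots,z_m)$. The result, if there is one, is another candidate.
4. For each candidate $x$, use a statistical query to estimate
$$\Pr_\omega\big[\|\phi_\omega(q)-\phi_\omega(x)\|\le c-1/2\big].$$
*Accept* $x$ if the estimate is at least $1/2$. Return the first accepted candidate, or $\perp$ if there is none.

### 3.4 Correctness

**Lemma 8.** *Fix a query $q$.*

1. *If $q$ is heavy, then with probability at least $1/200$ a disposable copy returns a point $x$ with $D(q,x)\le c-0.99$.*
2. *If $q$ is light and $D(q,x^*)\le1$ for some $x^*\in U$, then*
$$\Pr_\omega\big[D(y_\omega(q),x^*)\le1.01(a+1)\big]\ge0.98.$$

*Proof.* (1) With probability at least $0.01-o(1)$, the query visits a large bucket and (B2) holds. The sample misses that bucket with probability at most $(1-N/n)^{n/N}\le1/e$. If the sample hits the bucket, the copy returns a point of a visited bucket, and (B2) bounds its distance. For large $n$ we have $(0.01-o(1))(1-1/e)\ge1/200$.

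(2) With probability at least $0.99-o(1)$, all visited buckets are small, and (B1) and (B3) hold. Then $\|\phi(q)-\phi(x^*)\|\le1.01$. By (T), the table of a visited bucket containing $x^*$ returns a point with probability $1-o(1)$. Every point $y$ returned by any of the tables has $\|\phi(q)-\phi(y)\|\le1.01a\le c$. By (B1), $D(q,y)\le1.01a+0.01$. The triangle inequality gives $D(y,x^*)\le1.01(a+1)$. ∎

Now fix an adaptive adversary. Each of the following four events fails with probability at most $\delta/4$.

**(E1) The sketch $\psi$ preserves all pairs in $U$.** This is a union bound over at most $n^2$ pairs.

**(E2) The decoder returns a point for every $z\in Z_1\times\dots\times Z_m$ that is within distance $R'$ of $\psi(U)$.** Fix $\psi$. There are at most $n^m$ such vectors. By (T), each table fails on each of them with probability at most $1/2$. The tables are independent, so a union bound applies.

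**(E3) All statistical queries are answered within $0.01$.** Regard the adversary, the disposable copies, the decoder and the query algorithm together as one analyst. Its randomness is independent of the persistent copies, and it sees them only through the answers to its predicates. So Fact 5 applies.

**(E4) In every round with a heavy query $q$, step 1 yields a candidate $x$ with $D(q,x)\le c-0.99$.** Batch $t$ is not used before round $t$, so it is independent of the $t$-th query. By Lemma 8(1), each round fails with probability at most $(1-1/200)^B\le\delta/(4T)$.

Assume that all four events hold, and consider any round, with query $q$.

*The test in step 4 is correct.* Let $x$ be a candidate. With probability at least $1-n^{-2}$ over a fresh $\omega$, the sketch $\phi_\omega$ preserves $(q,x)$. In that case the predicate in step 4 is true if $D(q,x)\le c-0.99$, and false if $D(q,x)\ge c$. By (E3), every candidate of the first kind is accepted, and every candidate of the second kind is rejected.

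It remains to find a candidate within distance $c-0.99$ of $q$ when some $x^*\in U$ has $D(q,x^*)\le1$. If $q$ is heavy, (E4) provides one. Suppose that $q$ is light.

*The median is close to $\psi(x^*)$.* For a fresh $\omega$, let $W=\psi(y_\omega(q))-\psi(x^*)$. Let $\mathcal G$ be the event of Lemma 8(2). On $\mathcal G$, (E1) gives
$$\|W\|\le1.01(a+1)+0.01\le1.02(a+1).$$

Let $w=z-\psi(x^*)$. By (E3), each bisection in step 2 ends with $F(i-1)\le0.51$ and $F(i)\ge0.49$. Hence, for every $j$,
$$\Pr_\omega[W_j\ge w_j]\ge0.49\qquad\text{and}\qquad\Pr_\omega[W_j\le w_j]\ge0.49.$$
Depending on the sign of $w_j$, one of these two events implies $|W_j|\ge|w_j|$. Since $\Pr[\mathcal G]\ge0.98$, we get $\mathbb E[\mathbf 1_{\mathcal G}W_j^2]\ge0.47\,w_j^2$. Summing over $j$ gives
$$0.47\,\|w\|^2\le1.02^2(a+1)^2.$$
Therefore $\|z-\psi(x^*)\|\le1.5(a+1)=R'$.

*Decoding gives a valid answer.* By (E2), the decoder returns a point $x$. By (T), $\|\psi(x)-z\|\le\gamma R'$. Lemma 7(1) then gives
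$$\|\psi(x)-\psi(x^*)\|\le(\gamma+1)R'=c-2.$$
By (E1), $D(x,x^*)\le c-1.99$, and so $D(q,x)\le c-0.99$.

This proves that the structure is $(T,\delta)$-robust.

### 3.5 Costs

*Persistent copies.* The buckets of one copy have total size at most $n^{1+\theta u(a_0)+o(1)}$. The tables multiply this by $N^{\theta u(a)}n^{o(1)}$. By Lemma 7(2), one copy therefore takes space $n^{1+\theta\kappa+o(1)}=n^{1+\rho_s+o(1)}$. Evaluating a predicate on one copy takes time
$$\tilde O(d)+n^{(1-\theta)u(a_0)+o(1)}N^{(1-\theta)u(a)}\le\tilde O(d)+n^{\rho_q+o(1)}.$$
There are $\tilde O(\sqrt T)$ copies, and each round makes $\tilde O(1)$ evaluations.

*Disposable copies.* These exist only when $N=\lceil\sqrt T\rceil<n$. Together they hold $TB\lceil n/N\rceil=\tilde O(\sqrt T\,n)$ sampled points, each in at most $n^{\rho_s+o(1)}$ cells. The sketch and filter of a copy take $n^{o(1)}$ words, which we charge to one of its points. Each round queries $B=\tilde O(1)$ copies, in time $\tilde O(d)+n^{\rho_q+o(1)}$ each.

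*Decoder.* There are $\tilde O(1)$ tables. If $u(\gamma)=\nu$, they take space $\tilde O(Nn^{1+o(1)})\le\tilde O(\sqrt T\,n^{1+o(1)})$ and query time $\tilde O(n^{o(1)})$. Otherwise $u(\gamma)\le\kappa$ by Lemma 7(3). They then take space $\tilde O(n^{1+\rho_s+o(1)})$ and query time $\tilde O(n^{\rho_q+o(1)})$.

Preprocessing evaluates a sketch $\tilde O(\sqrt T\,n)$ times, at cost $\tilde O(d)$ each. The rest of its work is within the space bound. The query algorithm never reads the original data points, so they can be discarded. This proves Theorem 1 and Corollary 2. ∎

## 4. Proof of Theorem 3

Let $\omega_1,\dots,\omega_k$ be independent samples from a distribution $\mu$, with $k\ge2$. A *probe* names a function $f$ with at most $s+1$ possible values. It is answered by $f(\omega_I)$, where $I\in[k]$ is fresh, uniform and hidden.

**Lemma 9.** *Suppose that an analyst makes $Q$ adaptive probes and then names a set $F$ with $\mu(F)\le1/10$. Then*
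$$\frac1k\sum_{i=1}^k\Pr[\omega_i\in F]\le\frac15+\frac{9Qs}{(k-1)^2}.$$

*Proof.* We may assume that the analyst is deterministic. Fix the samples. Let $\mathbb P$ be the law of the answers. Let $\mathbb P_i$ be their law when every $I$ is drawn from $[k]\setminus\{i\}$ instead.

Let $f_t$ be the $t$-th probe and $y_t$ its answer. Let $m_{t,i}$ be the number of indices $j$ with $f_t(\omega_j)=f_t(\omega_i)$. Given the earlier answers, the ratio of the probabilities of $y_t$ under $\mathbb P_i$ and $\mathbb P$ is
$$R_{t,i}=\frac k{k-1}\Big(1-\frac{\mathbf 1[y_t=f_t(\omega_i)]}{m_{t,i}}\Big).$$
Under $\mathbb P$, its conditional mean is $1$ and its conditional variance is
$$\sigma_{t,i}^2=\frac{k-m_{t,i}}{(k-1)^2\,m_{t,i}}.$$
The sum $\sum_i1/m_{t,i}$ counts the distinct values of $f_t$ on the samples, so it is at most $s+1$. Hence
$$\frac1k\sum_i\sigma_{t,i}^2\le\frac s{(k-1)^2}.\tag{3}$$

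Fix $i$. The likelihood ratio $L_t=R_{1,i}\cdots R_{t,i}$ is a $\mathbb P$-martingale with $L_0=1$. Let $\tau$ be the first time at which $|L_t-1|>1/2$, or $Q$ if there is no such time. By Chebyshev's inequality and the orthogonality of martingale increments,
$$\mathbb P[L_Q<1/2]\le4\,\mathbb E(L_\tau-1)^2=4\,\mathbb E\sum_{t\le\tau}L_{t-1}^2\sigma_{t,i}^2\le9\,\mathbb E\sum_{t\le Q}\sigma_{t,i}^2.$$
An answer sequence with $L_Q\ge1/2$ is at most twice as likely under $\mathbb P$ as under $\mathbb P_i$. Therefore
$$\mathbb P[\omega_i\in F]\le2\,\mathbb P_i[\omega_i\in F]+9\,\mathbb E\sum_{t\le Q}\sigma_{t,i}^2.$$

Now average over the samples and over $i$. When index $i$ is never probed, $F$ is independent of $\omega_i$. So the first term averages to at most $1/5$. The second term is bounded by (3). ∎

**The algorithm.** Put
$$\ell=\lceil\log_2(4T)\rceil,\qquad k=\lceil14\sqrt{sT\ell}\,\rceil+1,\qquad H=\lceil\log_{4/3}(1/\delta)\rceil.$$
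Build $H$ groups of $k$ independent copies of $\mathcal A$. For each query and each group, call $\ell$ copies of that group, chosen independently and uniformly. Return the first answer other than $\perp$, if there is one. The numbers of copies and calls are as claimed.

Call a group *broken* if all $\ell$ of its calls return $\perp$ on some yes-instance. The algorithm can err only if every group is broken. We let the adversary see the result of every call and the group it came from, which can only help it.

**One group.** Consider an adversary that plays against a single group. Its queries generate $T\ell$ probes, each with at most $s+1$ values. Let $F$ be the set of seeds on which $\mathcal A$ returns $\perp$ for the first query that breaks the group. Let $F=\emptyset$ if there is no such query. Then $F$ is determined by the adversary's view, and $\mu(F)\le1/10$.

By Lemma 9, the expected fraction of the group's seeds that lie in $F$ is at most $1/5+9/196<1/4$. So this fraction is at least $1/2$ with probability at most $1/2$.

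Suppose that the group is broken and the fraction is below $1/2$. Then in some round all $\ell$ calls failed, although more than half of the copies would have succeeded. This has probability at most $T2^{-\ell}\le1/4$. So no adversary breaks a single group with probability above $3/4$.

**All groups.** Fix a deterministic adversary. Since $U$ is finite, only finitely many queries can occur. For a history $h$ of one group, let $V(h)$ be the largest conditional probability that the group ends up broken, over all strategies that choose the remaining queries from this finite set. Then $V(\emptyset)\le3/4$. Whichever query comes next, the conditional expectation of $V$ after that query is at most $V(h)$.

Let the groups process each query one after another. Their seeds are independent, and the likelihood of the joint history is a product with one factor per group. So, given the joint history, the law of the next answers of group $g$ depends only on the query and on that group's own history $h_g$.

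It follows that $\prod_gV(h_g)$ is a nonnegative supermartingale. It starts at a value of at most $(3/4)^H\le\delta$, and it ends at $1$ if all groups are broken. The error probability is therefore at most $\delta$. ∎

## 5. Proof of Theorem 4

**The instance.** Seeds are uniform in $\Omega=[20k]$. A query is a function $v:\Omega\to[s]\cup\{\perp\}$ that takes the value $\perp$ on at most $2k$ seeds. Every query is a yes-instance with $f_v=[s]$, and $\mathcal A_\omega(v)=v(\omega)$. This is an instance of the search setting.

Condition on the seeds of the reduction, and let $C\subseteq\Omega$ be the set they form. Then $|C|\le k$. The adversary does not know $C$.

**The attack.** Each $\omega\in\Omega$ has a score $S_\omega$, which starts at $0$. A seed is *accused* once its score exceeds $20\sqrt T$, and its score is then frozen. Each of at most $T$ rounds proceeds as follows.

1. If more than $2k$ seeds are accused, give up.
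2. Draw $p=(p_1,\dots,p_s)$ from the Dirichlet distribution with all parameters equal to $1/4$.
3. Set $v(\omega)=\perp$ for accused seeds. For all other seeds, draw $v(\omega)\sim p$ independently. Ask the query $v$.
4. If the answer is $\perp$, the reduction has failed, and we stop. Otherwise call the round *answered*, and let $y\in[s]$ be the answer. To the score of each unaccused seed, add
$$X_\omega=\frac{\mathbf 1[v(\omega)=y]-p_y}{\sqrt{p_y}}.$$

**Seeds outside $C$.** Let $\omega\notin C$ be unaccused. Given the past, $p$ and the answer, the value $v(\omega)$ still has law $p$. So $X_\omega$ has conditional mean $0$ and conditional variance at most $1$. The final score therefore satisfies $\mathbb E S_\omega^2\le T$, and $\omega$ is accused with probability at most $1/400$.

The adversary gives up only if more than $k$ seeds outside $C$ are accused. By Markov's inequality, this has probability at most $1/20$. The reduction fails with probability at most $1/3$. So all $T$ rounds are answered with probability greater than $1/2$.

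**Seeds in $C$.** Consider an answered round. Condition on the past, on the values of $v$ on $C$, and on the answer $y$. Let $k'$ be the number of unaccused seeds in $C$, and let $h$ be the number of them with value $y$. The reduction returns an output of one of its copies, so $h\ge1$.

By Dirichlet conjugacy, $p_y$ has law $\mathrm{Beta}(\alpha,A-\alpha)$, where
$$\alpha=h+1/4,\qquad A=k'+s/4.$$
The Beta moments give
$$\frac{\mathbb E\,p_y^{1/2}}{\mathbb E\,p_y^{-1/2}}=\frac{\alpha-1/2}{A-1/2},\qquad\mathbb E\,p_y^{-1}=\frac{A-1}{\alpha-1}.$$
Jensen's inequality gives $\mathbb E\,p_y^{-1/2}\ge\sqrt{A/\alpha}$. Summing over the unaccused seeds of $C$, we get
$$\mathbb E\sum_\omega X_\omega=h\,\mathbb E\,p_y^{-1/2}-k'\,\mathbb E\,p_y^{1/2}=\frac{h(s-2)+k'}{4(A-1/2)}\;\mathbb E\,p_y^{-1/2}\ge\frac{hs/2+k'}{4\sqrt{\alpha A}},$$
where the last step uses $s\ge4$. Now $(hs/2+k')^2\ge hs(s/4+k')=hsA$ and $\alpha\le5h/4$. Hence
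$$\mathbb E\sum_\omega X_\omega\ge\frac14\sqrt{\frac{4s}5}\ge\frac{\sqrt s}5.\tag{4}$$
Writing $X^+=\max\{X,0\}$, we also have
$$\mathbb E\sum_\omega(X_\omega^+)^2\le h\,\mathbb E\,p_y^{-1}=\frac{h(A-1)}{h-3/4}\le4k+s.\tag{5}$$

**Conclusion.** The expected number of answered rounds is at least $T/2$. By (4), the final scores satisfy
$$\mathbb E\sum_{\omega\in C}S_\omega\ge\frac{T\sqrt s}{10}.$$

On the other hand, each final score is at most $20\sqrt T$ plus the positive part of its last increment. By (5) and the Cauchy–Schwarz inequality, the expected sum of these positive parts over $C$ is at most $\sqrt{kT(4k+s)}$. Therefore
$$\frac{T\sqrt s}{10}\le20k\sqrt T+\sqrt{kT(4k+s)}\le22k\sqrt T+\sqrt{kTs}.$$
One of the last two terms is at least $T\sqrt s/20$. So $k\ge\sqrt{sT}/440$ or $k\ge T/400$. ∎
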